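\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\En}{\mathscr E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\numberwithin{equation}{section}

\begin{document}

\title[Hitting probabilities and thermal capacity for the Brownian sheet]{Hitting probabilities and thermal capacity for the Brownian sheet: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
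Let $W$ be an $(N,d)$-Brownian sheet and let $E\subset(0,\infty)^N$ and $F\subset\R^d$ be compact. Lee and Xiao (2025) state that, for Lebesgue null $F$, the probability that $W(E)$ meets $F$ is comparable to a thermal capacity of $E\times F$. We show that the lower bound is false as stated, because that capacity is infinite whenever $E$ and $F$ are uncountable. The theorem becomes true, for every compact $F$, when the thermal energy is defined as the limit of smoothed energies. We give a short proof of this corrected theorem, based on Doob's inequality and an energy-minimizing measure. The same argument gives the essential supremum of the Hausdorff dimension of $W(E)\cap F$, without additive stable processes.
\end{abstract}

\maketitle

\section{Introduction}

Let $W=\{W(t):t\in\R_+^N\}$ be an $(N,d)$-Brownian sheet: a continuous centered Gaussian field whose $d$ coordinates are independent, each with covariance
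\[
R(s,t)=\prod_{i=1}^N (s_i\wedge t_i).
\]
For compact sets $E\subset(0,\infty)^N$ and $F\subset\R^d$, we consider two problems about $W(E)\cap F$.
\begin{enumerate}
\item Estimate the probability that this set is nonempty.
\item Determine how large its Hausdorff dimension can be.
\end{enumerate}

For $N=1$, the first problem belongs to the potential theory of the heat equation, developed by Watson \cite{Watson} and Doob \cite{Doob}. Taylor and Watson \cite{TW} related it to parabolic Hausdorff dimension. Khoshnevisan and Shi \cite{KS} solved it for all $N$ when $E$ is a rectangle. Khoshnevisan and Xiao \cite{KX15} treated both problems for $N=1$ by means of a thermal energy, and Lee and Xiao \cite{LX} extended that treatment to all $N$.

Our aim is a short proof of the main results of \cite{LX}. These results cannot be proved exactly as stated, since the definition of capacity used there has to be amended. We therefore give both definitions. We write $z=(s,x)$ and $z'=(t,y)$ for points of $\R^N\times\R^d$, $\|\cdot\|$ for the Euclidean norm, $|F|$ for the Lebesgue measure of $F$, and $P(A)$ for the set of Borel probability measures on $A$. Let
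\[
p_v(w)=v^{-d/2}e^{-\|w\|^2/(2v)}\qquad(v>0,\ w\in\R^d).
\]

\begin{definition}\label{D:cap}
Let $\gamma\ge0$, and let $P_0(E\times F)$ consist of those $\mu\in P(E\times F)$ with $\mu(\{t\}\times F)=0$ for every $t$. The thermal energy and capacity of \cite{KX15,LX} are
\[
\En_\gamma(\mu)=\iint \frac{p_{\|s-t\|}(x-y)}{\|x-y\|^\gamma}\,\mu(dz)\,\mu(dz'),
\qquad
C_\gamma(E\times F)=\Big[\inf_{\mu\in P_0(E\times F)}\En_\gamma(\mu)\Big]^{-1}.
\]
For $\eps>0$, the smoothed energy is
\[
\En_{\gamma,\eps}(\mu)=\iint \frac{p_{\|s-t\|+\eps}(x-y)}{(\|x-y\|^2+\eps)^{\gamma/2}}\,\mu(dz)\,\mu(dz').
\]
It increases as $\eps\downarrow0$ (Lemma \ref{L:mono}). The \emph{regularized} energy and capacity are
\[
\En^*_\gamma(\mu)=\lim_{\eps\downarrow0}\En_{\gamma,\eps}(\mu),
\qquad
C^*_\gamma(E\times F)=\Big[\inf_{\mu\in P(E\times F)}\En^*_\gamma(\mu)\Big]^{-1}.
\]
\end{definition}

Theorem 1.2 of \cite{LX} asserts that $\P(W(E)\cap F\ne\varnothing)$ lies between two constant multiples of $C_0(E\times F)$ when $|F|=0$. Theorem 1.3 there asserts that the essential supremum of $\dimh(W(E)\cap F)$ is $\sup\{\gamma>0:C_\gamma(E\times F)>0\}$. The following fact refutes the lower bound in both.

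\begin{proposition}\label{P:counter}
If $E$ and $F$ are uncountable compact sets, then $C_\gamma(E\times F)=\infty$ for all $\gamma\ge0$.
\end{proposition}

Even the criterion ``$C_0(E\times F)>0$ implies a hit with positive probability'' fails. Let
\[
\rho(z,z')=\max\{\|s-t\|^{1/2},\|x-y\|\}
\]
be the parabolic metric, and write $\dimh(\,\cdot\,;\rho)$ for the associated Hausdorff dimension. For $N=d=1$, take
\[
E=\Big\{1+\sum_{k\ge1}\omega_k64^{-k}:\omega_k\in\{0,1\}\Big\},\qquad
F=\Big\{\sum_{k\ge1}\omega_k4^{-k}:\omega_k\in\{0,1\}\Big\}.
\]
Then $E\times F$ is covered by $2^{5k}$ sets of $\rho$-diameter at most $64^{-k}$. So $\dimh(E\times F;\rho)\le5/6<d$, and $W(E)$ misses $F$ almost surely, by \eqref{E:TW} below. Yet $C_0(E\times F)=\infty$. Theorem 1.3 and Proposition 1.4 of \cite{KX15} are affected in the same way.

The faulty step in \cite{LX} is the last inequality of the second moment estimate, where a smoothed energy is bounded by $\En_0(\mu)$; compare \cite[Proposition 4.2]{KX15}. That inequality holds for product measures, but not for all $\mu\in P_0(E\times F)$. Indeed, a smoothed energy has a positive minimum on $P(E\times F)$, whereas $\En_0$ can be arbitrarily small. Passing from $\En_\gamma$ to $\En_\gamma^*$ just moves the limit $\eps\downarrow0$ outside the integral, and the two agree on sufficiently regular measures (Remark \ref{R:outer}). With this change, the answer to Problem (1) holds in full, and the hypothesis $|F|=0$ is not needed.

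\begin{theorem}\label{T:hit}
Let $0<a<b<\infty$. There is a constant $K=K(N,d,a,b)$ such that, for all compact sets $E\subset(a,b)^N$ and $F\subset\{x\in\R^d:\|x\|<b\}$,
\begin{equation}\label{E:hit}
K^{-1}C^*_0(E\times F)\le \P(W(E)\cap F\ne\varnothing)\le K\,C^*_0(E\times F).
\end{equation}
In particular, the probability is positive if and only if $C_0^*(E\times F)>0$, and
\begin{equation}\label{E:TW}
\P(W(E)\cap F\ne\varnothing)\begin{cases}>0&\text{if }\dimh(E\times F;\rho)>d,\\=0&\text{if }\dimh(E\times F;\rho)<d.\end{cases}
\end{equation}
If $|F|=0$, then also $\P(W(E)\cap F\ne\varnothing)\le K\,C_0(E\times F)$.
\end{theorem}

Thus the upper bound and the dichotomy \eqref{E:TW} of \cite[Theorem 1.2]{LX} hold as printed, and the lower bound holds with $C_0^*$ in place of $C_0$.

For Problem (2), let $I_\gamma(\sigma)=\iint\|x-y\|^{-\gamma}\sigma(dx)\sigma(dy)$, and let $\Cp_\gamma(G)=1/\inf_{\sigma\in P(G)}I_\gamma(\sigma)$ be the Riesz capacity of a compact set $G\subset\R^d$. The next theorem corrects \cite[Theorem 1.3]{LX} and makes it quantitative.

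\begin{theorem}\label{T:dim}
For $E,F$ as in Theorem \ref{T:hit} and every $\gamma>0$,
\begin{equation}\label{E:cap}
K^{-1}C^*_\gamma(E\times F)\le \E\big[\Cp_\gamma(W(E)\cap F)\big]\le K\,C^*_\gamma(E\times F),
\end{equation}
where $K=K(N,d,a,b)$. Hence, for all compact $E\subset(0,\infty)^N$ and $F\subset\R^d$,
\begin{equation}\label{E:dim}
\|\dimh(W(E)\cap F)\|_\infty=\sup\{\gamma>0:C^*_\gamma(E\times F)>0\}.
\end{equation}
\end{theorem}

The explicit formula of \cite[Theorem 1.4]{LX} involves no capacity and remains valid. We recover it without the uniform dimension theorem for $W$.

\begin{corollary-placeholder}
\end{corollary-placeholder}
\begin{theorem}\label{T:high}
If $d\ge2N$, both sides of \eqref{E:dim} equal $\max\{0,\dimh(E\times F;\rho)-d\}$.
\end{theorem}

The upper bound in \cite{LX} builds on \cite{KS,KX07}. It uses $2^N$ partial orders, their commuting filtrations, Cairoli's inequality, the pinned Brownian sheet, and the law of a first hitting point. The argument is then run again for $W$ together with an additive stable process. We instead condition on the single vector $W(t)$. This conditional expectation is a product of $2N$ one-parameter ones, so Doob's inequality controls it. Applied to the potential of an energy minimizer, this gives the upper bound in \eqref{E:hit} by Chebyshev's inequality. One more use of the Cauchy--Schwarz inequality gives the upper bound in \eqref{E:cap}.

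Several ingredients are borrowed. Projecting forward and backward in each time coordinate is an idea of Fitzsimmons and Salisbury \cite{FS}, who used it for independent Markov processes; see also \cite{Sal}. Iterating Doob's inequality goes back to Cairoli \cite{Cairoli}. The Fourier formula in Lemma \ref{L:mono} is that of \cite[Lemma 3.3]{LX}, and Lemma \ref{L:gauss} plays the role of the pinned-sheet estimates of \cite{KX07}; both are proved here. The lower bounds use the classical second moment method, as in \cite{Kahane,KX15,LX}.

Section 2 treats the capacities and proves Proposition \ref{P:counter}. Section 3 proves Theorem \ref{T:hit}; for \eqref{E:hit} it needs only the case $\gamma=0$ of Lemmas \ref{L:mono} and \ref{L:eq}. Section 4 proves Theorems \ref{T:dim} and \ref{T:high}.

Throughout, $c$ and $C$ are positive finite constants that may change from line to line. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $N,d,a,b$, and $f\asymp g$ if also $g\lesssim f$. We set $\inf\varnothing=\infty$, $\sup\varnothing=0$ and $\dimh\varnothing=0$, and assume in the proofs that $E$ and $F$ are nonempty.

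\section{Thermal capacity}

We begin with the counterexample. The kernel of $\En_\gamma$ is tiny when $\|s-t\|$ is much smaller than $\|x-y\|^2$, and we arrange this for all pairs of points at once.

\begin{proof}[Proof of Proposition \ref{P:counter}]
An uncountable compact set contains a copy of $\Sigma=\{0,1\}^{\mathbb N}$, so there are continuous injections $\tau:\Sigma\to E$ and $\chi:\Sigma\to F$. Let $\Delta_k$ be the compact set of pairs $(\omega,\omega')$ whose first disagreement is at place $k$. Let $r_k>0$ be the minimum of $\|\chi(\omega)-\chi(\omega')\|$ on $\Delta_k$. Given $\eta>0$, choose $h_k>0$ so that
\[
p_h(w)\|w\|^{-\gamma}\le\eta\qquad\text{whenever }0<h\le h_k\text{ and }\|w\|\ge r_k.
\]
By uniform continuity, there are $n_1<n_2<\cdots$ such that two sequences which agree before place $n_k$ have $\tau$-images within distance $h_k$. Let $\tilde\omega$ be the sequence with $\omega_k$ in place $n_k$ for each $k$, and zeros elsewhere. Let $\mu$ be the law of $(\tau(\tilde\omega),\chi(\omega))$ under fair coin tossing.

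Since $\omega\mapsto\tau(\tilde\omega)$ is injective, $\mu\in P_0(E\times F)$. Two independent samples $(\omega,\omega')$ lie almost surely in some $\Delta_k$. The corresponding points then satisfy $0<\|s-t\|\le h_k$ and $\|x-y\|\ge r_k$. Hence $\En_\gamma(\mu)\le\eta$, and $\eta$ was arbitrary.
\end{proof}

We turn to the regularized capacity. Fix $\gamma\ge0$. For $\lambda,\eps>0$ and a finite measure $\mu$, put
\begin{gather*}
k^\lambda_\eps(z,z')=p_{\lambda(\|s-t\|+\eps)}(x-y),\qquad \kappa_\eps(w)=(\|w\|^2+\eps)^{-\gamma/2},\\
\En^\lambda_{\gamma,\eps}(\mu)=\iint k^\lambda_\eps(z,z')\,\kappa_\eps(x-y)\,\mu(dz)\,\mu(dz'),
\end{gather*}
so that $\En^1_{\gamma,\eps}=\En_{\gamma,\eps}$.

The case $\gamma>0$ reduces to $\gamma=0$ as follows. For $\theta=(r,w)\in(0,\infty)\times\R^d$, let
\[
\phi_\theta(x)=e^{-2r\|x-w\|^2},\qquad m_\eps(d\theta)=\frac{(4/\pi)^{d/2}}{\Gamma(\gamma/2)}\,r^{(\gamma+d)/2-1}e^{-\eps r}\,dr\,dw.
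\]
Since $\int\phi_\theta(x)\phi_\theta(y)\,dw=(\pi/4r)^{d/2}e^{-r\|x-y\|^2}$, the Gamma integral gives
\begin{equation}\label{E:mix}
\kappa_\eps(x-y)=\int\phi_\theta(x)\phi_\theta(y)\,m_\eps(d\theta),
\qquad
\En^\lambda_{\gamma,\eps}(\mu)=\int\En^\lambda_{0,\eps}(\phi_\theta\mu)\,m_\eps(d\theta),
\end{equation}
where $\phi_\theta\mu$ is the positive measure $\phi_\theta(y)\mu(dt\,dy)$.

\begin{lemma}\label{L:mono}
The quantity $\lambda^{-1}\En^\lambda_{\gamma,\eps}(\mu)$ is nonincreasing in both $\lambda$ and $\eps$.
\end{lemma}

\begin{proof}
The Fourier transforms of the Gaussian and Cauchy laws are
\[
p_v(w)=c\int_{\R^d}e^{i\langle\xi,w\rangle-v\|\xi\|^2/2}\,d\xi,
\qquad
e^{-r\|u\|}=c\int_{\R^N}\frac{r\,e^{i\langle\eta,u\rangle}}{(r^2+\|\eta\|^2)^{(N+1)/2}}\,d\eta.
\]
Take $v=\lambda(\|s-t\|+\eps)$, $r=\lambda\|\xi\|^2/2$ and $u=s-t$. As $\eps>0$, Fubini's theorem applies and gives
\begin{equation}\label{E:fourier}
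\lambda^{-1}\En^\lambda_{0,\eps}(\mu)=c\iint\frac{\|\xi\|^2\,e^{-\lambda\eps\|\xi\|^2/2}}{(\lambda^2\|\xi\|^4/4+\|\eta\|^2)^{(N+1)/2}}\,|\widehat\mu(\eta,\xi)|^2\,d\eta\,d\xi,
\end{equation}
with $c=c(N,d)$. This settles $\gamma=0$. For $\gamma>0$, use \eqref{E:mix} and the fact that $m_\eps$ decreases in $\eps$.
\end{proof}

\begin{lemma}\label{L:eq}
Fix $0<\lambda\le1$. For each $\eps>0$, the energy $\En^\lambda_{\gamma,\eps}$ attains its minimum $e_\eps>0$ over $P(E\times F)$ at some $\mu_\eps$, and
\begin{equation}\label{E:eq}
\int k^\lambda_\eps(z,z')\,\kappa_\eps(x-y)\,\mu_\eps(dz')\ge e_\eps\qquad\text{for every }z\in E\times F.
\end{equation}
Moreover, $\liminf_{\eps\downarrow0}e_\eps\ge\lambda/C^*_\gamma(E\times F)$.
\end{lemma}

\begin{proof}
The kernel is continuous, symmetric and positive, so weak compactness gives a minimizer, and $e_\eps>0$. The energy of $(1-u)\mu_\eps+u\delta_z$ has nonnegative derivative at $u=0$, which is \eqref{E:eq}.

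Choose $\eps_n\downarrow0$ along which $e_{\eps_n}$ tends to the lower limit and $\mu_{\eps_n}$ converges weakly, to $\mu$ say. By Lemma \ref{L:mono}, for each $\delta>0$,
\[
\En_{\gamma,\delta}(\mu)=\lim_n\En_{\gamma,\delta}(\mu_{\eps_n})\le\lambda^{-1}\lim_n e_{\eps_n}.
\]
Now let $\delta\downarrow0$.
\end{proof}

Next we compare $C^*_\gamma$ with $C_\gamma$ and with parabolic dimension. We use two standard facts about a compact metric space $(A,\rho)$ and $\beta>0$; see \cite[Theorem 8.17]{Mattila} and \cite[Theorem 4.27]{MP}. If $\dimh A>\beta$, then some $\mu\in P(A)$ gives mass at most $Cr^\beta$ to every ball of radius $r$ (Frostman's lemma). If $\iint\rho^{-\beta}\,d\mu\,d\mu<\infty$ for some $\mu\in P(A)$, then $\dimh A\ge\beta$.

\begin{proposition}\label{P:cap}
Let $\gamma\ge0$.
\begin{enumerate}
\item[(i)] If $C^*_\gamma(E\times F)>0$, then $\dimh(E\times F;\rho)\ge d+\gamma$.
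\item[(ii)] If $\gamma>0$ or $|F|=0$, then $C^*_\gamma(E\times F)\le C_\gamma(E\times F)$.
\item[(iii)] If $\dimh(E\times F;\rho)>d+\gamma$, and either $\gamma=0$ or $d\ge2N$, then $C^*_\gamma(E\times F)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu\in P(E\times F)$ satisfy $\En^*_\gamma(\mu)<\infty$. The integrand of $\En_{\gamma,r^2}$ is at least $cr^{-d-\gamma}$ on $\{\rho\le r\}$. Therefore
\begin{equation}\label{E:ball}
(\mu\otimes\mu)\{\rho\le r\}\le Cr^{d+\gamma}\qquad(r>0).
\end{equation}
So $\iint\rho^{-\beta}\,d\mu\,d\mu<\infty$ for all $\beta<d+\gamma$, which proves (i).

For (ii), let $n(r)$ be the number of cubes $Q$ that meet $F$ in a grid of disjoint cubes of diameter $r$. Let $F^r$ be the closed $r$-neighborhood of $F$. By Cauchy--Schwarz and \eqref{E:ball},
\[
\mu(\{t\}\times F)^2\le n(r)\sum_Q\mu(\{t\}\times Q)^2\le Cn(r)\,r^{d+\gamma}\le C|F^r|\,r^\gamma,
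\]
which tends to $0$ as $r\downarrow0$. Hence $\mu\in P_0(E\times F)$, and Fatou's lemma gives $\En_\gamma(\mu)\le\En^*_\gamma(\mu)$.

For (iii), note that $p_v(w)\le C\max\{v^{1/2},\|w\|\}^{-d}$. Hence, uniformly in $\eps$,
\begin{equation}\label{E:dom}
k^1_\eps(z,z')\,\kappa_\eps(x-y)\le C\rho(z,z')^{-d}\,\|x-y\|^{-\gamma}.
\end{equation}
Take $\mu$ from Frostman's lemma with exponent $\beta>d+\gamma$. It suffices to show that the right side of \eqref{E:dom} is $\mu\otimes\mu$-integrable. For $\gamma=0$ this is clear. If $d\ge2N$, fix $z$ and $r\le L$. The set $\{z':\rho(z,z')\le L,\ \|x-y\|\le r\}$ is covered by $C(L/r)^{2N}$ $\rho$-balls of radius $r$, so its mass is at most $C(L/r)^dr^\beta$. In particular $\mu\{y=x\}=0$. Summing over dyadic $r\le L\le L_0$, where $L_0$ is twice the $\rho$-diameter of $E\times F$, bounds the integral in $z'$ by
\[
C\sum_{r\le L\le L_0}L^{-d}r^{-\gamma}(L/r)^dr^\beta=C\sum_{r\le L\le L_0}r^{\beta-d-\gamma}<\infty,
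\]
uniformly in $z$.
\end{proof}

\begin{remark}\label{R:outer}
By dominated convergence, $\En^*_\gamma(\mu)=\En_\gamma(\mu)$ whenever $\mu\in P_0(E\times F)$ and the right side of \eqref{E:dom} is $\mu\otimes\mu$-integrable. For $\gamma=0$ this covers all compactly supported measures with bounded density. It follows that $C_0^*$ can be described using only the original energy:
\[
C_0^*(E\times F)=\lim_{\delta\downarrow0}\ \sup_\mu\ \En_0(\mu)^{-1},
\]
where $\mu$ runs over probability measures with bounded density on the closed $\delta$-neighborhood of $E\times F$. Indeed, ``$\le$'' holds because mollifying a measure does not increase \eqref{E:fourier}, and ``$\ge$'' holds because $\En_0^*$ is weakly lower semicontinuous.
\end{remark}

\section{Proof of Theorem \ref{T:hit}}

The main tool is a maximal inequality for conditioning on a single value of $W$.

\begin{lemma}\label{L:max}
If $Z\ge0$ is $\sigma(W)$-measurable and square integrable, then
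\[
\Big\|\sup_{t\in(\Q\cap(0,\infty))^N}\E[Z\mid W(t)]\Big\|_2\le4^N\|Z\|_2.
\]
\end{lemma}

\begin{proof}
For $r>0$, let $A^i_r$ and $B^i_r$ be the conditional expectation operators given $\{W(u):u_i\le r\}$ and $\{W(u):u_i\ge r\}$, respectively. We claim that
\begin{equation}\label{E:factor}
\E[Z\mid W(t)]=B^N_{t_N}A^N_{t_N}\cdots B^1_{t_1}A^1_{t_1}Z\qquad\text{for all }Z\in L^2(\sigma(W)).
\end{equation}
Write $s[i,r]$ for the point $s$ with its $i$th coordinate replaced by $r$. Comparing covariances shows that $A^i_rW(s)=W(s[i,s_i\wedge r])$, and that $B^i_rW(s)=(s_i/r)W(s[i,r])$ if $s_i\le r$. Thus
\[
B^i_rA^i_rW(s)=\frac{s_i\wedge r}{r}\,W(s[i,r]).
\]
So both sides of \eqref{E:factor} send $W(s)$ to $R(s,t)W(t)/R(t,t)$, and \eqref{E:factor} holds on the closed linear span $\mathscr H$ of the variables $W_j(s)$.

For $X\in\mathscr H$, let $e(X)=\exp(X-\frac12\E X^2)$. If $T$ is any of the conditional expectations in \eqref{E:factor}, then $TX\in\mathscr H$, and $X-TX$ is independent of the conditioning $\sigma$-field. Hence $Te(X)=e(TX)$, and \eqref{E:factor} holds for $Z=e(X)$. These exponentials span a dense subspace of $L^2(\sigma(W))$ \cite[Chapter 2]{Janson}, which proves the claim.

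Now put $Z_0=Z$, $Z_{2i-1}=\sup_rA^i_rZ_{2i-2}$ and $Z_{2i}=\sup_rB^i_rZ_{2i-1}$, with suprema over rational $r>0$. Each supremum is over a monotone family of $\sigma$-fields, so Doob's inequality gives $\|Z_j\|_2\le2\|Z_{j-1}\|_2$. Since conditional expectations preserve order, \eqref{E:factor} gives $\E[Z\mid W(t)]\le Z_{2N}$ almost surely for each rational $t$.
\end{proof}

Let $D=(a,b)^N\times\{x:\|x\|<b\}$. The next lemma contains all the Gaussian estimates we need.

\begin{lemma}\label{L:gauss}
There is $\Lambda=\Lambda(N,d,a,b)\ge1$ such that, for all $z,z'\in D$ and $0<\eps\le1$,
\begin{align}
\E\,p_\eps(W(t)-y)&\gtrsim1,\label{E:g1}\\
\E[p_\eps(W(s)-x)\,p_\eps(W(t)-y)]&\lesssim k^{\Lambda}_\eps(z,z'),\label{E:g2}\\
\E[p_\eps(W(t)-y)\mid W(s)=x]&\gtrsim k^{1/\Lambda}_\eps(z,z').\label{E:g3}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta,\zeta'$ be standard normal vectors, independent of each other and of $W$. For $\delta\in\{0,\eps\}$, put $X_\delta=W(s)+\sqrt\delta\,\zeta$ and $Y=W(t)+\sqrt\eps\,\zeta'$. Up to powers of $2\pi$, the three left sides are the density of $Y$, the joint density of $(X_\eps,Y)$, and the conditional density of $Y$ given $X_0=x$. The densities of $X_\delta$ and $Y$ are $\asymp1$ on the ball of radius $b$. This gives \eqref{E:g1}, and it remains to estimate the conditional density of $Y$ given $X_\delta=x$. That density is $(2\pi)^{-d/2}p_v(y-\alpha x)$, where
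\[
\alpha=\frac{R(s,t)}{R(s,s)+\delta},\qquad v=R(t,t)+\eps-\alpha R(s,t).
\]
Put $u=R(s,s)-R(s,t)$, $u'=R(t,t)-R(s,t)$ and $h=\|s-t\|+\eps$. Changing one factor at a time in the products shows that $u\asymp\sum_i(s_i-t_i)^+$ and $u'\asymp\sum_i(t_i-s_i)^+$. Therefore
\[
1-\alpha\asymp u+\delta\lesssim h,\qquad v=u'+\eps+(1-\alpha)R(s,t)\asymp h.
\]
In particular $\|x-\alpha x\|^2\lesssim h^2\lesssim h$, and so
\[
\tfrac12\|x-y\|^2-Ch\le\|y-\alpha x\|^2\le2\|x-y\|^2+Ch.
\]
Choose $\Lambda$ with $2h/\Lambda\le v\le\Lambda h/2$. Then $p_{h/\Lambda}(x-y)\lesssim p_v(y-\alpha x)\lesssim p_{\Lambda h}(x-y)$, which gives \eqref{E:g2} and \eqref{E:g3}.
\end{proof}

For a finite measure $\mu$ on $E\times F\subset D$ and $0<\eps\le1$, define
\[
Z_\eps(\mu)=\int p_\eps(W(t)-y)\,\mu(dz'),\qquad
M_\eps(\mu)=\sup_{z=(s,W(s))\in D}\ \int k^{1/\Lambda}_\eps(z,z')\,\mu(dz').
\]
Since $D$ is open and $W$ and the kernel are continuous, the supremum may be restricted to rational $s$. Then \eqref{E:g3} gives $M_\eps(\mu)\lesssim\sup_s\E[Z_\eps(\mu)\mid W(s)]$ almost surely. Applying Lemma \ref{L:max}, then \eqref{E:g2}, and then Lemma \ref{L:mono} twice, we obtain
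\begin{equation}\label{E:chain}
\E[M_\eps(\mu)^2]\lesssim\E[Z_\eps(\mu)^2]\lesssim\En^{\Lambda}_{0,\eps}(\mu)\lesssim\En_{0,\eps}(\mu)\lesssim\En^{1/\Lambda}_{0,\eps}(\mu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:hit}]
Let $H=\{W(E)\cap F\ne\varnothing\}$.

\smallskip\noindent\emph{Part 1: Lower bound.}
Let $\mu\in P(E\times F)$ have $\En^*_0(\mu)<\infty$, and write $Z_\eps=Z_\eps(\mu)$. By \eqref{E:g1} and \eqref{E:chain}, $\E Z_\eps\gtrsim1$ and $\E Z_\eps^2\lesssim\En^*_0(\mu)$. Off $H$, the compact sets $W(E)$ and $F$ are a positive distance apart, so $Z_\eps\to0$ as $\eps\downarrow0$. Boundedness in $L^2$ then gives $\E[Z_\eps;H^c]\to0$. By Cauchy--Schwarz,
\[
1\lesssim\limsup_{\eps\downarrow0}\big(\E[Z_\eps;H]\big)^2\lesssim\P(H)\,\En^*_0(\mu).
\]
Taking the infimum over $\mu$ gives $\P(H)\gtrsim C^*_0(E\times F)$.

\smallskip\noindent\emph{Part 2: Upper bound.}
Take $\mu_\eps$ and $e_\eps$ from Lemma \ref{L:eq}, with $\gamma=0$ and $\lambda=1/\Lambda$. On $H$, some point $(s,W(s))$ lies in $E\times F$, so $M_\eps(\mu_\eps)\ge e_\eps$ by \eqref{E:eq}. Chebyshev's inequality and \eqref{E:chain} give
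\[
\P(H)\le e_\eps^{-2}\,\E[M_\eps(\mu_\eps)^2]\lesssim e_\eps^{-1}.
\]
Letting $\eps\downarrow0$, we get $\P(H)\lesssim C^*_0(E\times F)$ from the last statement of Lemma \ref{L:eq}.

This proves \eqref{E:hit}. The other assertions follow from Proposition \ref{P:cap} with $\gamma=0$.
\end{proof}

\section{Hausdorff dimension of $W(E)\cap F$ and proofs of Theorems \ref{T:dim} and \ref{T:high}}

Fix $\gamma>0$ and write $G=W(E)\cap F$. The map $f\mapsto\Cp_\gamma(f(E)\cap F)$ is upper semicontinuous for uniform convergence on $E$, by weak compactness of $P(F)$ and lower semicontinuity of $I_\gamma$. Hence $\Cp_\gamma(G)$ is a random variable. Put
\[
I_{\gamma,\eps}(\sigma)=\iint\kappa_\eps(x-y)\,\sigma(dx)\,\sigma(dy),
\]
which increases to $I_\gamma(\sigma)$ as $\eps\downarrow0$.

\begin{proof}[Proof of Theorem \ref{T:dim}]
\emph{Part 1: Lower bound.}
Let $\mu\in P(E\times F)$ have $\En^*_\gamma(\mu)<\infty$. For $\tau>0$ and $\eps=1/n$, let $\nu_n$ be the projection onto $F$ of the random measure $\tau\,p_\eps(W(t)-y)\,\mu(dt\,dy)$. Set
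\[
Y_n=2\nu_n(F)-I_{\gamma,1/n}(\nu_n).
\]
By \eqref{E:g1}, \eqref{E:g2} and Lemma \ref{L:mono},
\begin{equation}\label{E:Y}
\E Y_n\ge2c\tau-C\tau^2\En^*_\gamma(\mu),
\end{equation}
where $c$ and $C$ depend only on $N,d,a,b$. With $q=(4b^2+1)^{-\gamma/2}$, we also have
\begin{equation}\label{E:Yb}
Y_n\le2\nu_n(F)-q\,\nu_n(F)^2\le1/q.
\end{equation}

We claim that $\limsup_nY_n\le\Cp_\gamma(G)$ for every path. Suppose the upper limit is not $-\infty$, and pass to a subsequence along which it is attained. By \eqref{E:Yb} the masses $\nu_n(F)$ are bounded, so we may assume that $\nu_n\to\nu$ weakly. The measure $\nu$ is carried by $G$, since $p_\eps\to0$ uniformly away from the origin. For each $\delta>0$, we have $I_{\gamma,\delta}(\nu)=\lim I_{\gamma,\delta}(\nu_n)\le\liminf I_{\gamma,1/n}(\nu_n)$. Hence
\[
\lim Y_n\le2\nu(G)-I_\gamma(\nu)\le\Cp_\gamma(G).
\]
The last step holds because $I_\gamma(\nu)\ge\nu(G)^2/\Cp_\gamma(G)$ when $\nu\ne0$.

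By \eqref{E:Yb}, the reverse Fatou lemma applies, so $\E\Cp_\gamma(G)$ is at least the right side of \eqref{E:Y}. Optimizing over $\tau$ and then over $\mu$ gives $\E\Cp_\gamma(G)\gtrsim C^*_\gamma(E\times F)$.

\smallskip\noindent\emph{Part 2: Upper bound.}
Take $\mu_\eps$ and $e_\eps$ from Lemma \ref{L:eq} with $\lambda=1/\Lambda$, and put $M_\theta=M_\eps(\phi_\theta\mu_\eps)$. As a countable supremum, $M_\theta$ is jointly measurable in $\theta$ and the path. Every $x\in G$ equals $W(s)$ for some $s\in E$, so \eqref{E:eq} and \eqref{E:mix} give
\[
e_\eps\le\int\phi_\theta(x)\,M_\theta\,m_\eps(d\theta)\qquad(x\in G).
\]
Integrate this against any $\sigma\in P(G)$. By Cauchy--Schwarz and \eqref{E:mix},
\[
e_\eps^2\le I_{\gamma,\eps}(\sigma)\int M_\theta^2\,m_\eps(d\theta).
\]
Thus $\Cp_\gamma(G)\le e_\eps^{-2}\int M_\theta^2\,m_\eps(d\theta)$. Taking expectations and using \eqref{E:chain} and \eqref{E:mix}, we get
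\[
\E\Cp_\gamma(G)\lesssim e_\eps^{-2}\int\En^{1/\Lambda}_{0,\eps}(\phi_\theta\mu_\eps)\,m_\eps(d\theta)=e_\eps^{-1}.
\]
Letting $\eps\downarrow0$ completes the proof of \eqref{E:cap}.

Finally, any compact sets $E\subset(0,\infty)^N$ and $F\subset\R^d$ satisfy the hypotheses for some $a$ and $b$. By \eqref{E:cap}, $\P(\Cp_\gamma(G)>0)>0$ if and only if $C^*_\gamma(E\times F)>0$. Frostman's theorem \cite[Chapter 8]{Mattila} states that $\dimh G=\sup\{\gamma>0:\Cp_\gamma(G)>0\}$, and \eqref{E:dim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:high}]
By Proposition \ref{P:cap}, $C^*_\gamma(E\times F)$ is positive for $0<\gamma<\dimh(E\times F;\rho)-d$ and is zero for $\gamma>\dimh(E\times F;\rho)-d$. Now apply \eqref{E:dim}.
\end{proof}

\end{document}
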